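\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qfr}{\mathfrak{q}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
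\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[A Hochster formula for lattice sheaf cohomology]
{A Hochster formula for logarithmic vector fields and Yuzvinsky's lattice sheaf cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the cohomology of the sheaf of logarithmic vector fields of an arbitrary hyperplane arrangement, in all degrees and over any field, through Yuzvinsky's lattice sheaf cohomology. The lattice cohomology embeds as the first step of a canonical filtration. The other steps come from the lattice cohomology of the localizations, by a formula of Hochster type. This corrects and completes a theorem of M\"ucksch, whose comparison isomorphisms all hold precisely when the arrangement is locally free. We deduce formulas for the projective dimension and the regularity, show that the filtration need not split, and decide for which $p$ the condition $\pd\le p$ is always open in moduli.
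\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a vector space $V$ of dimension $\ell\ge2$ with coordinate ring $S=\KK[x_1,\dots,x_\ell]$. Let $\Ac$ be an essential arrangement in $V$, that is, a finite set of linear hyperplanes with intersection $0$. Two objects are attached to $\Ac$: the lattice $L$ of its flats, which we order \emph{by inclusion}, and the graded module $D=D(\Ac)$ of logarithmic vector fields. How much the first knows about the second is a central question of the subject. Terao's conjecture \cite[Conj.~4.138]{OT} predicts that $L$ decides whether $D$ is free. Tsujie \cite{Tsu} has recently given a counterexample over $\mathbb F_{121}$, while the case of characteristic zero is open.

\bigskip

For $X\in L$ put $\Ac_X=\{H\in\Ac\mid H\supseteq X\}$ and $D_X=D(\Ac_X)$. Building on work of Solomon and Terao \cite{ST}, Yuzvinsky \cite{Yuz91,Yuz93a,Yuz93b} viewed $X\mapsto D_X$ as a sheaf $\Ds$ and studied its cohomology on $L_0=L\setminus\{0\}$. Suppose that $\Ac$ is \emph{locally free}, meaning that $D_X$ is free for all $X\in L_0$. He proved that $D$ is then free exactly when $H^n(L_0,\Ds)=0$ for $0<n<\ell-1$. This resembles Horrocks' splitting criterion, and Yoshinaga \cite[Prob.~1.49]{Yos} asked how $H^n(L_0,\Ds)$ is related to
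\[
H^n(\Xf,\wt D)=\bigoplus_{e\in\ZZ}H^n(\PP^{\ell-1},\wt D(e)),
\]
where $\Xf=\Spec S\setminus\{\mf\}$ and $\mf=(x_1,\dots,x_\ell)$.

M\"ucksch \cite{Mue} took up this problem. Let $Q(X)$ be the product of the linear forms defining the hyperplanes in $\Ac\setminus\Ac_X$. He observed that $H^n(\Xf,\wt D)$ is the cohomology on $L_0$ of the sheaf $X\mapsto D[1/Q(X)]$. That sheaf contains $\Ds$, so there are comparison maps
\[
\iota^n\colon H^n(L_0,\Ds)\longrightarrow H^n(\Xf,\wt D).
\]
For $n=0$ both sides are $D$. His main theorem \cite[Thm.~1.1]{Mue} is a K\"unneth formula, according to which the two sides are isomorphic for every $\Ac$ and every $n<\ell-1$.

In this generality the statement is not correct. The left side lives in nonnegative degrees, whereas for the arrangement $xyz(x+y+z)w=0$ one has $H^2(\PP^3,\wt D(e))\ne0$ for all $e<0$. Remark~\ref{rem:gap} locates the gap in the proof.

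\bigskip

Our aim is to solve Yoshinaga's problem for all arrangements and all $n$. The answer involves every flat. For $\codim X\ge2$ and $n\ge1$ let
\[
\Lambda^n_X:=\text{the $n$-th lattice sheaf cohomology of }\{H/X\mid H\in\Ac_X\}.
\]
This is a graded module of finite length over $R_X=\Sym(V/X)^*\subseteq S$, and $\Lambda^n_0=H^n(L_0,\Ds)$. For a flat $X$ with coordinates $y_1,\dots,y_d$ let
\[
E_X:=H^d_\mf(\KK[X])=(y_1\cdots y_d)^{-1}\KK[y_1^{-1},\dots,y_d^{-1}].
\]
A complement of $X$ in $V$ gives $S=R_X\otimes_\KK\KK[X]$, and so makes $\Lambda^n_X\otimes_\KK E_X$ an $S$-module. Finally, let $\rho_X\colon H^n(\Xf,\wt D)\to H^n(\Xf,\wt{D_X})$ be induced by $D\subseteq D_X$.

\begin{theorem}\label{thm:main}
Let $\Ac$ be any essential arrangement and let $1\le n\le\ell-1$.
\begin{enumerate}
\item[(i)] All the maps $\rho_X$ are surjective, and the sequence
\[
0\to H^n(L_0,\Ds)\xrightarrow{\ \iota^n\ }H^n(\Xf,\wt D)
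\xrightarrow{(\rho_X)}\varprojlim_{X\in L_0}H^n(\Xf,\wt{D_X})\to0
\]
is exact.
\item[(ii)] Put $F_d=\bigcap_{\dim X>d}\ker\rho_X$, so that $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_\ell=H^n(\Xf,\wt D)$. For $0\le d<n$ there is an isomorphism of graded $S$-modules
\[
F_d/F_{d-1}\simeq\bigoplus_{\dim X=d}\Lambda_X^{n-d}\otimes_\KK E_X .
\]
If $n<\ell-1$, the remaining quotients vanish. If $n=\ell-1$, they are $F_{\ell-1}/F_{\ell-2}\simeq\bigoplus_{H\in\Ac}E_H$ and $F_\ell/F_{\ell-1}\simeq E_V^{\oplus\ell}$.
\end{enumerate}
In particular, for $0<n<\ell-1$ we have, as graded vector spaces,
\[
\bigoplus_{e\in\ZZ}H^n(\PP^{\ell-1},\wt D(e))\;\simeq
\bigoplus_{X\in L,\ \dim X<n}\Lambda_X^{n-\dim X}\otimes_\KK E_X .
\]
\end{theorem}

The last formula has the shape of Hochster's formula for Stanley--Reisner rings \cite[Thm.~5.3.8]{BH}, with $\Lambda_X^\bullet$ in place of the cohomology of a link. The isomorphism stated in \cite{Mue} retains only the summand $X=0$. We can now say exactly when that is enough.

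\begin{corollary}\label{cor:range}
For $0<n<\ell-1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\iota^n$ is an isomorphism;
\item[(b)] $H^n(\Xf,\wt D)$ has finite length;
\item[(c)] $\Ext_S^{\ell-1-n}(D_X,S)=0$ for all $X\in L_0$.
\end{enumerate}
They always hold for $n=1$. They hold for all $0<n<\ell-1$ if and only if $\Ac$ is locally free.
\end{corollary}

The projective dimension and the Castelnuovo--Mumford regularity can also be read off. The first formula below replaces \cite[Thm.~1.5]{Mue} and contains Yuzvinsky's criterion.

\begin{corollary}\label{cor:pd}
With $X$ ranging over the flats of codimension at least two and $n\ge1$,
\begin{align*}
\pd D&=\max\bigl(\{0\}\cup\{\codim X-1-n\mid \Lambda^n_X\ne0\}\bigr),\\
\reg D&=\max\bigl(\{1\}\cup\{n+1+e\mid(\Lambda^n_X)_e\ne0\}\bigr).
\end{align*}
\end{corollary}

\bigskip

One might hope for a direct sum decomposition of $S$-modules in Theorem~\ref{thm:main}. One might also hope to drop local freeness from Yuzvinsky's criterion, as in \cite[Cor.~1.6]{Mue}, at least for irreducible arrangements. Neither is possible.

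\begin{theorem}\label{thm:sharp}
Let $\ell\ge4$.
\begin{enumerate}
\item[(i)] For each $2\le n\le\ell-2$ there is a graphic arrangement of rank $\ell$ for which $H^n(\Xf,\wt D)$ has infinite length and the sequence in Theorem~\ref{thm:main}(i) does not split.
\item[(ii)] There is an irreducible graphic arrangement of rank $\ell$ with $H^n(L_0,\Ds)=0$ for $0<n<\ell-1$ and $\pd D=\ell-3$.
\end{enumerate}
\end{theorem}

Lattice cohomology nevertheless recovers the whole $S$-module once poles are allowed. For $k\ge0$ let $\Ds^{[k]}$ be the sheaf $X\mapsto Q(X)^{-k}D_X\subseteq D[1/Q(X)]$.

\begin{theorem}\label{thm:poles}
Let $n\ge1$ and suppose that $H^n(\Xf,\wt D)$ vanishes in degrees greater than $a$. For every $k\ge0$ the natural map $H^n(L_0,\Ds^{[k]})\to H^n(\Xf,\wt D)$ is injective, and it is bijective in all degrees greater than $a-k$. Thus $H^n(\Xf,\wt D)$ is the increasing union of the finite length modules $H^n(L_0,\Ds^{[k]})$.
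\end{theorem}

Our last result concerns the moduli space $\Mc(L)\subseteq\PP(V^*)^{|\Ac|}$ of labelled arrangements with lattice $L$. The condition $\pd D\le p$ is Zariski open for $p=0$ by \cite{Yuz93b}, and it is vacuous for $p\ge\ell-2$. M\"ucksch suggested that it is open for every $p$ \cite[Sect.~6]{Mue}. He also conjectured that $L$ decides whether all $H^n(L_0,\Ds)$ with $0<n<\ell-1$ vanish \cite[Conj.~6.1]{Mue}.

\begin{theorem}\label{thm:moduli}
Let $\KK$ be infinite.
\begin{enumerate}
\item[(i)] Whenever $1\le p\le\ell-3$, there is a lattice $L$ of rank $\ell$ such that $\{\pd D\le p\}$ is not open in $\Mc(L)$.
\item[(ii)] There are two arrangements in $\KK^5$ with the same lattice such that $H^n(L_0,\Ds)=0$ for all $n>0$ for the first, and $H^1(L_0,\Ds)\ne0$ for the second.
\end{enumerate}
\end{theorem}

Openness does hold if the Hilbert functions of the proper localizations are fixed; see Proposition~\ref{prop:open}.

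\bigskip

For graphic arrangements, Abe and Murai \cite{AM1,AM2} have obtained combinatorial formulas for the local cohomology of logarithmic forms and vector fields, using monomial ideals and face rings. Decompositions of Hochster type over posets appear in \cite{AGZ,BBR,ABZ}. From these works we take the principle that connecting maps vanish because their source and target belong to different strata. There the summands come from local cohomology modules attached to the strata themselves. Our stalks $D_X$ all have full support, and we use relative cochain complexes instead.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:posets} collects what we need about sheaves on posets. In Section~\ref{sec:flasque} we prove that the local cohomology of a large class of sheaves on lattices of subspaces is flasque. Theorem~\ref{thm:main}, its corollaries and Theorem~\ref{thm:poles} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:remarks} some complements.

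\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperplane arrangements}

Our reference is \cite{OT}. Choose linear forms $\alpha_H$ with kernel $H$, and put $Q(\Ac)=\prod_{H\in\Ac}\alpha_H$. We identify the derivations of $S$ with $S\otimes_\KK V$, with $V$ in degree $0$. Then
\begin{equation}\label{eq:D}
D_X=\ker\Bigl(S\otimes_\KK V\to\bigoplus_{H\supseteq X}S/(\alpha_H)\Bigr),
\qquad\theta\mapsto(\theta(\alpha_H))_H .
\end{equation}
This module is reflexive, so it has depth at least two. Clearly $Q(X)D_X\subseteq D$.

We write $X\vee Y$ for the smallest flat containing $X$ and $Y$, so that $\Ac_{X\vee Y}=\Ac_X\cap\Ac_Y$. The ideal of a subspace $X$ is denoted by $\pfr_X$.

\subsection{Local cohomology}

Let $\check C(x)=\bigotimes_{i}(S\to S[1/x_i])$ be the extended \v Cech complex. For a bounded complex $C$ of graded $S$-modules put
\[
H^i_\mf(C)=H^i(C\otimes_S\check C(x)).
\]
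These are the derived functors of $\mf$-power torsion. They do not depend on the coordinates, they are invariant under quasi-isomorphisms, and they give long exact sequences. The two spectral sequences of the double complex show the following.
\begin{enumerate}
\item[(L1)] If all $H^i(C)$ are supported at $\mf$, the natural maps $H^i_\mf(C)\to H^i(C)$ are bijective.
\item[(L2)] If all terms of $C$ have vanishing local cohomology, then so does $C$.
\end{enumerate}
For a finitely generated graded module $M$, local duality identifies the graded dual of $H^i_\mf(M)$ with $\Ext_S^{\ell-i}(M,S(-\ell))$; see \cite[Sect.~3.6]{BH}. Moreover,
\begin{equation}\label{eq:pdreg}
\begin{aligned}
\pd M&=\ell-\min\{i\mid H^i_\mf(M)\ne0\},\\
\reg M&=\max\{i+e\mid H^i_\mf(M)_e\ne0\}.
\end{aligned}
\end{equation}

\section{Sheaves on posets}\label{sec:posets}

Let $L$ be a finite lattice, with the upper sets as open sets. A sheaf $\Fs$ on $L$ is the same as a covariant functor $X\mapsto\Fs(X)$, and its sections over an open set $U$ are $\varprojlim_{X\in U}\Fs(X)$. The groups $H^n(U,\Fs)$ are computed by the bounded complex $C(U)=C(U,\Fs)$ with terms
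\[
C^n(U,\Fs)=\bigoplus_{X_0<\dots<X_n\text{ in }U}\Fs(X_n)
\]
and the simplicial differential; see \cite{Bac,Yuz91}.

Put $U_X=\{Y\mid Y\ge X\}$ and $U_X^\circ=U_X\setminus\{X\}$. Taking sections over $U_X$ is evaluation at $X$, which is exact. Hence $\Fs(X)\to C(U_X)$ is a quasi-isomorphism.

\begin{definition}
The \emph{relative complex} at $X$ and its cohomology are
\[
C_X(\Fs)=\ker\bigl(C(U_X,\Fs)\to C(U_X^\circ,\Fs)\bigr),\qquad K^i_X(\Fs)=H^i(C_X(\Fs)).
\]
\end{definition}

Thus $K^0_X(\Fs)$ and $K^1_X(\Fs)$ are the kernel and cokernel of $\Fs(X)\to H^0(U_X^\circ,\Fs)$, and
\begin{equation}\label{eq:shift}
K_X^{n+1}(\Fs)\simeq H^n(U_X^\circ,\Fs)\qquad(n\ge1).
\end{equation}

A chain lies in an open set if and only if its least member does. This gives two exact sequences of complexes. If $\Sigma$ is a set of minimal elements of an open set $U$, we have
\begin{equation}\label{eq:remove}
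0\to\bigoplus_{X\in\Sigma}C_X(\Fs)\to C(U)\to C(U\setminus\Sigma)\to0 .
\end{equation}
For any two open sets $U,U'$ we have
\begin{equation}\label{eq:MV}
0\to C(U\cup U')\to C(U)\oplus C(U')\to C(U\cap U')\to0 .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $X<Z$, and suppose that $\Fs(Y)\to\Fs(Y\vee Z)$ is bijective for all $Y\ge X$. Then $K^i_X(\Fs)=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $U$ be either $U_X$ or $U_X^\circ$, and let $j\colon U_Z\to U$ be the inclusion. Since $U_Y\cap U_Z=U_{Y\vee Z}$, we have $(j_*\Gs)(Y)=\Gs(Y\vee Z)$ for every sheaf $\Gs$ on $U_Z$. So $j_*$ is exact, and by hypothesis $\Fs|_U\to j_*(\Fs|_{U_Z})$ is an isomorphism. Hence the restriction $H^\bullet(U,\Fs)\to H^\bullet(U_Z,\Fs)$ is bijective for both choices of $U$. It follows that $H^\bullet(U_X,\Fs)\to H^\bullet(U_X^\circ,\Fs)$ is bijective.
\end{proof}

\section{Sheaves on lattices of subspaces}\label{sec:flasque}

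In this section $L$ is any finite set of linear subspaces of $V$ that contains $0$ and $V$ and is closed under intersection. It is a lattice under inclusion. We have $\pfr_{X\cap Y}=\pfr_X+\pfr_Y$. So for each prime $\qfr$ of $S$ there is a smallest $Z_\qfr\in L$ whose ideal lies in $\qfr$, and for $W\in L$
\begin{equation}\label{eq:Zq}
\pfr_W\subseteq\qfr\iff W\supseteq Z_\qfr .
\end{equation}

\begin{definition}
A sheaf $\Fs$ of graded $S$-modules on $L$ is \emph{local} if $\Fs(Y)_\qfr\to\Fs(Y\vee Z_\qfr)_\qfr$ is bijective for all $Y\in L$ and all primes $\qfr$. It is \emph{admissible} if, in addition, for each $X\in L$ there is a sheaf $\Fs^X$ of finitely generated graded $R_X$-modules on $U_X$ with
\[
\Fs|_{U_X}\simeq\Fs^X\otimes_{R_X}S .
\]
We then write $\oK^i_X=K^i_X(\Fs^X)$, so that $K^i_X(\Fs)\simeq\oK^i_X\otimes_{R_X}S$.
\end{definition}

Locality is the condition used in \cite{ST,Yuz91}. The next lemma supplies our examples.

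\begin{lemma}\label{lem:kernel}
Let $B$ be a finite-dimensional graded vector space. For each $W\in L$ let $N_W$ be a graded $R_W$-module of finite length, with a graded linear map $B\to N_W$. Then
\[
\Fs(Y)=\ker\Bigl(S\otimes_\KK B\to\bigoplus_{W\supseteq Y}N_W\otimes_{R_W}S\Bigr)
\]
is an admissible sheaf.
\end{lemma}

\begin{proof}
By \eqref{eq:Zq}, the summands with $W\not\supseteq Z_\qfr$ vanish after localization at $\qfr$. So $\Fs$ is local. For $W\supseteq X$ we have $R_W\subseteq R_X$, so we can define $\Fs^X$ by the same formula with $R_X$ in place of $S$. Since $S$ is flat over $R_X$, this has the required property.
\end{proof}

The following support property goes back in substance to Yuzvinsky \cite{Yuz91}.

\begin{lemma}\label{lem:support}
If $\Fs$ is local, then $K^i_X(\Fs)_\qfr=0$ for all primes $\qfr\not\supseteq\pfr_X$. If $\Fs$ is admissible, then $\oK^i_X$ has finite length.
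\end{lemma}

\begin{proof}
For such a prime, $Z=X\vee Z_\qfr$ is strictly larger than $X$ by \eqref{eq:Zq}. For $Y\supseteq X$ we have $Y\vee Z=Y\vee Z_\qfr$. So Lemma~\ref{lem:cone} applies to $\Fs_\qfr$, which proves the first claim.

If $\Fs$ is admissible, then $K^i_X(\Fs)$ is finitely generated, hence killed by a power of $\pfr_X$. Its finitely generated $R_X$-submodule $\oK^i_X$ therefore has finite length.
\end{proof}

For the rest of the section $\Fs$ is admissible. We put
\[
M^i_X=H^i_\mf(C_X(\Fs)),\qquad G^i(U)=H^i_\mf(C(U,\Fs))\quad(U\subseteq L\text{ open}).
\]
The modules $M^i_X$ are computed by the K\"unneth formula over the field $\KK$.

\begin{lemma}\label{lem:piece}
For any choice of a complement of $X$ there is an isomorphism of graded $S$-modules
\[
M^i_X\simeq\oK_X^{\,i-\dim X}\otimes_\KK E_X .
\]
This module is killed by a power of $\pfr_X$, and every linear form outside $\pfr_X$ acts surjectively on it.
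\end{lemma}

\begin{proof}
Choose coordinates $u_1,\dots,u_c,y_1,\dots,y_d$ such that $R_X=\KK[u]$ and the complement is $\{y=0\}$. Then $C_X(\Fs)\simeq C_X(\Fs^X)\otimes_\KK\KK[y]$, and hence
\[
C_X(\Fs)\otimes_S\check C(u,y)\simeq
\bigl(C_X(\Fs^X)\otimes_{\KK[u]}\check C(u)\bigr)\otimes_\KK\check C(y).
\]
The first factor has cohomology $\oK_X^\bullet$, by Lemma~\ref{lem:support} and (L1) over $\KK[u]$. The second has cohomology $E_X$, in cohomological degree $d$ only. This gives the isomorphism.

A power of $\pfr_X=(u)$ kills the module because $\oK^\bullet_X$ has finite length. The form $y_1$ acts surjectively on $E_X$, and any linear form outside $\pfr_X$ can be chosen as $y_1$.
\end{proof}

\begin{theorem}\label{thm:flasque}
Let $\Fs$ be admissible and let $i\in\ZZ$.
\begin{enumerate}
\item[(i)] The sheaf $X\mapsto H^i_\mf(\Fs(X))$ on $L$ is flasque. Its module of sections over $U$ is $G^i(U)$, and this module has a filtration with factors $M^i_Y$, $Y\in U$.
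\item[(ii)] Let $F_d\subseteq H^i_\mf(\Fs(0))$ be the common kernel of the maps to $H^i_\mf(\Fs(X))$ for $\dim X>d$. Then
\[
F_d/F_{d-1}\simeq\bigoplus_{\dim X=d}\oK_X^{\,i-d}\otimes_\KK E_X .
\]
The natural map $M_0^i\to G^i(L)\simeq H^i_\mf(\Fs(0))$ is injective with image $F_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a minimal element of an open set $U$, and put $U'=U\setminus\{X\}$. We claim that for all $i$ the sequence
\begin{equation}\label{eq:ses}
0\to M^i_X\to G^i(U)\to G^i(U')\to0
\end{equation}
is exact. By \eqref{eq:remove}, this means that all connecting maps $\delta\colon G^i(U')\to M_X^{i+1}$ vanish.

We use induction on $|U|$. By the induction hypothesis, $G^i(U')$ has a finite filtration with factors $M^i_Y$, $Y\in U'$. Since $X$ is minimal in $U$, no $Y\in U'$ is contained in $X$. So for each such $Y$ some linear form lies in $\pfr_X$ but not in $\pfr_Y$, and Lemma~\ref{lem:piece} gives $M^i_Y\otimes_SS/\pfr_X=0$. By right exactness of the tensor product, $G^i(U')=\pfr_XG^i(U')$. Therefore
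\[
\delta(G^i(U'))=\delta(\pfr_X^N\,G^i(U'))\subseteq\pfr_X^N\,M_X^{i+1}
\]
for all $N$. The right side is zero for large $N$, again by Lemma~\ref{lem:piece}. This proves the claim, and also gives the filtration in (i).

Any open subset of $U$ is reached by removing minimal elements one at a time. So by \eqref{eq:ses} all restriction maps of the presheaves $G^i$ are surjective. The long exact sequence of \eqref{eq:MV} consequently breaks up: for all open sets $U_1,U_2$,
\[
0\to G^i(U_1\cup U_2)\to G^i(U_1)\oplus G^i(U_2)\to G^i(U_1\cap U_2)\to0
\]
is exact. As $L$ is finite and $G^i(\emptyset)=0$, it follows that $G^i$ is a flasque sheaf. The quasi-isomorphisms $\Fs(X)\to C(U_X)$ commute with restriction, and they identify $G^i(U_X)$ with $H^i_\mf(\Fs(X))$. This proves (i).

For (ii), put $W_d=\{X\in L\mid\dim X\ge d\}$. By (i), $F_d$ is the kernel of the surjection $G^i(L)\to G^i(W_{d+1})$. Hence $F_d/F_{d-1}$ is the kernel of $G^i(W_d)\to G^i(W_{d+1})$. By \eqref{eq:remove} and the flasqueness of $G^{i-1}$, the module $\bigoplus_{\dim X=d}M^i_X$ maps isomorphically onto this kernel. Now apply Lemma~\ref{lem:piece}. The last assertion is the case $d=0$.
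\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its consequences}\label{sec:proof}

Now $L$ is again the lattice of $\Ac$. By \eqref{eq:D} and Lemma~\ref{lem:kernel}, the sheaf $\Ds$ is admissible on $L$.

\begin{lemma}\label{lem:values}
For $\Fs=\Ds$ we have $\oK_V^0=V$, $\oK_H^1=\KK$ for $H\in\Ac$, and $\oK_X^{n+1}\simeq\Lambda_X^n$ for $\codim X\ge2$ and $1\le n<\codim X$. All other $\oK^i_X$ vanish.
\end{lemma}

\begin{proof}
For $X=V$ we have $R_V=\KK$ and $U_V^\circ=\emptyset$, and the claim is clear.

Let $X\ne V$. A splitting $V\simeq V/X\oplus X$ writes $\Ds^X$ as the direct sum of the derivation sheaf of $\{H/X\mid H\in\Ac_X\}$ and the constant sheaf $R_X\otimes_\KK X$. The constant sheaf contributes nothing, by Lemma~\ref{lem:cone} with $Z=V$.

If $X=H$, then $U_H^\circ=\{V\}$, and we get the kernel and cokernel of $\alpha_HR_H\hookrightarrow R_H$. If $\codim X\ge2$, then
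\[
H^0(U_X^\circ,\Ds^X)=\bigcap_{Y\supsetneq X}\Ds^X(Y)=\Ds^X(X),
\]
so $\oK^0_X=\oK^1_X=0$. The rest follows from \eqref{eq:shift}, since $C^n(U_X^\circ)=0$ for $n\ge\codim X$.
\end{proof}

For a graded $S$-module $M$, let $\wt M_L$ be the sheaf $X\mapsto M[1/Q(X)]$ on $L$. Note that $Q(0)=1$.

\begin{lemma}\label{lem:twist}
The sheaves $\wt M_L$ are local, and the sheaves $\Ds^{[k]}$ are admissible.
\end{lemma}

\begin{proof}
The quotient $Q(Y\vee Z_\qfr)/Q(Y)$ is a product of forms $\alpha_H$ with $H\not\supseteq Z_\qfr$. By \eqref{eq:Zq} it is a unit in $S_\qfr$. So $\wt M_L$ is local, and $\Ds^{[k]}$ is local because $\Ds$ is.

For $Y\supseteq X$ we have $Q(Y)/Q(X)\in R_X$. Up to a degree shift, multiplication by $Q(X)^k$ thus identifies $\Ds^{[k]}|_{U_X}$ with the extension to $S$ of the sheaf $Y\mapsto(Q(Y)/Q(X))^{-k}\Ds^X(Y)$.
\end{proof}

Let $n\ge1$. For any local sheaf $\Fs$, equation \eqref{eq:shift}, Lemma~\ref{lem:support} and (L1) give a map
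\[
\phi_\Fs\colon H^n(L_0,\Fs)\simeq K_0^{n+1}(\Fs)\simeq H_\mf^{n+1}(C_0(\Fs))\longrightarrow H_\mf^{n+1}(\Fs(0)),
\]
which is natural in $\Fs$.

For $\Fs=\wt M_L$ this map is bijective. Indeed, for $X\ne0$ the element $Q(X)\in\mf$ acts invertibly on $\wt M_L(X)$. So $H_\mf^\bullet(C(L_0,\wt M_L))=0$ by (L2), and \eqref{eq:remove} applies with $U=L$ and $\Sigma=\{0\}$.

The affine sets $\{Q(X)\ne0\}$, $X\in L_0$, cover $\Xf$ and are closed under intersection. By Leray's theorem, $H^n(\Xf,\wt M)=H^n(L_0,\wt M_L)$; see \cite[Lem.~3.6 and Sect.~4]{Mue}. We use $\phi_{\wt M_L}$ to identify this module with $H_\mf^{n+1}(M)$, naturally in $M$.

\begin{proposition}\label{prop:compare}
The natural map $H^n(L_0,\Ds^{[k]})\to H^n(\Xf,\wt D)=H_\mf^{n+1}(D)$ is injective. Its image is the common kernel of the maps $H_\mf^{n+1}(D)\to H_\mf^{n+1}(\Ds^{[k]}(X))$, $X\in L_0$.
\end{proposition}

\begin{proof}
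The inclusion $\Ds^{[k]}\subseteq\wt D_L$ is the identity of $D$ at the flat $0$. By naturality of $\phi$, the map in question is therefore $\phi_{\Ds^{[k]}}$. Apply the last assertion of Theorem~\ref{thm:flasque} to the admissible sheaf $\Ds^{[k]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:flasque}(i), the sheaf $X\mapsto H_\mf^{n+1}(D_X)$ is flasque. Restricting from $L$ to $U_X$ and to $L_0$ gives the two surjectivity statements in (i). The rest of (i) is Proposition~\ref{prop:compare} with $k=0$.

By Theorem~\ref{thm:flasque}(ii),
\[
F_d/F_{d-1}\simeq\bigoplus_{\dim X=d}\oK_X^{\,n+1-d}\otimes_\KK E_X .
\]
We insert the values from Lemma~\ref{lem:values}. For $d<n$ we have $\codim X\ge2$ and $\oK_X^{\,n+1-d}\simeq\Lambda_X^{n-d}$. For $d\ge n$ only $\oK^1_H$ and $\oK^0_V$ can contribute, and they do so exactly when $n=\ell-1$. This proves (ii).
\end{proof}

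\begin{proof}[Proof of Corollary~\ref{cor:range}]
The image $F_0$ of $\iota^n$ has finite length by Lemma~\ref{lem:support}. Each $F_d/F_{d-1}$ with $d>0$ is either zero or of infinite length. So (a) and (b) are equivalent.

By Theorem~\ref{thm:main}(i), condition (a) says that all $\rho_X$ with $X\in L_0$ vanish. As these maps are surjective, this means $H_\mf^{n+1}(D_X)=0$, which is (c) by local duality.

For $n=1<\ell-1$ only $d=0$ occurs in Theorem~\ref{thm:main}(ii). Finally, $\pd D_X\le\ell-2$, so $D_X$ is free if and only if $\Ext^j_S(D_X,S)=0$ for $1\le j\le\ell-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pd}]
We have $H^0_\mf(D)=H^1_\mf(D)=0$. The module $\Lambda^n_X\otimes_\KK E_X$ is a factor of $H_\mf^{n+1+\dim X}(D)$. The only other factors are the $E_H$ and $E_V$ in $H^\ell_\mf(D)$. Since $E_X$ has top degree $-\dim X$, both formulas follow from \eqref{eq:pdreg}.
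\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Injectivity is part of Proposition~\ref{prop:compare}, and finite length follows from Lemma~\ref{lem:support}. Let $X\in L_0$. The module $H_\mf^{n+1}(D_X)$ is a quotient of $H_\mf^{n+1}(D)$, so it vanishes in degrees greater than $a$. We have $\Ds^{[k]}(X)\simeq D_X(k\deg Q(X))$ with $\deg Q(X)\ge1$. Hence $H_\mf^{n+1}(\Ds^{[k]}(X))$ vanishes in degrees greater than $a-k$, and Proposition~\ref{prop:compare} gives surjectivity in these degrees.
\end{proof}

\begin{remark}\label{rem:gap}
The proof in \cite{Mue} uses a K\"unneth formula over $S$. Its flatness hypothesis is deduced from \cite[Prop.~4.5]{Mue}, where $H^{\ell-1}(\Xf,\Os_\Xf)$ is identified with $S[1/x_1\cdots x_\ell]/S$, a module of flat dimension one. The correct module is $E_V$, which has flat dimension $\ell$.

The sequence stated there for $n=\ell-1$ is affected as well. By right exactness, $H^{\ell-1}(\Xf,\wt D)\simeq D\otimes_SE_V$. Comparing Hilbert functions, that sequence would force $H^{\ell-1}(L_0,\Ds)=0$. But for three lines in $\KK^2$, the degree zero part of $C(L_0,\Ds)$ has the form $\KK^5\to\KK^6$, so $H^1(L_0,\Ds)\ne0$.
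\end{remark}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:moduli}}\label{sec:examples}

\subsection{Series extensions}

Let $\Bc$ be an essential arrangement in $\KK^r$, $r\ge2$, with coordinate ring $R$. For a nonzero linear form $\lambda\in R$ consider the ideal
\[
J(\Bc,\lambda)=\{\theta(\lambda)\mid\theta\in D(\Bc)\}.
\]
It contains $\lambda$, because $D(\Bc)$ contains the Euler derivation. For $k\ge1$ put $\ell=r+k$ and $S=R[w_1,\dots,w_k]$, and let $\Bc[\lambda,k]$ be the arrangement defined by
\[
Q(\Bc)\,w_1\cdots w_k\,\alpha,\qquad\alpha=\lambda-w_1-\dots-w_k .
\]
Its linear relations arise from those among the forms of $\Bc$ and $\lambda$ by substituting $\alpha+w_1+\dots+w_k$ for $\lambda$. So its matroid depends only on $k$ and on the labelled matroid of $\Bc\cup\{\lambda\}$. For graphs, the construction subdivides the edge $\lambda$ into $k+1$ edges.

\begin{lemma}\label{lem:series}
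Let $\Ac=\Bc[\lambda,k]$ and $J=J(\Bc,\lambda)$, and let the $w_i$ act on $R/J$ by zero. Then
\[
H^1(L_0,\Ds)\simeq H^2_\mf(D)\simeq H^0_\mf(R/J).
\]
If $\Bc$ is free, then $H^n(\Xf,\wt D)\simeq H_\mf^{n-1}(R/J)$ for $0<n<\ell-1$. These isomorphisms preserve degrees.
\end{lemma}

\begin{proof}
The derivation module of $\Ac\setminus\{\ker\alpha\}$ is $D'=(D(\Bc)\otimes_RS)\oplus\bigoplus_iS\,w_i\partial_{w_i}$. The map $(\theta,g)\mapsto\theta(\alpha)-g\alpha$ has image $JS+(w_1,\dots,w_k)$. This gives an exact sequence
\[
0\to D\to D'\oplus S(-1)\to S\to R/J\to0 .
\]
The two middle terms have depth at least $2+k\ge3$, and they are free if $\Bc$ is free. The claims follow from the long exact sequences in local cohomology and the case $n=1$ of Corollary~\ref{cor:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $R=\KK[u,y_1,\dots,y_n]$, and let $\Bc$ be given by the forms $y_i$, $y_i-u$ and $y_i-y_j$ for $i<j$. By Saito's criterion \cite[Thm.~4.19]{OT}, $D(\Bc)$ has the basis
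\[
u^m\partial_u+\sum_iy_i^m\partial_{y_i}\quad(1\le m\le n),\qquad\prod_i(u-y_i)\,\partial_u .
\]
Hence $J=J(\Bc,u)=(u,y_1\cdots y_n)$. Take $\Ac=\Bc[u,\ell-n-1]$. It belongs to the complete graph on $n+2$ vertices with one edge subdivided.

The ring $R/J$ is Gorenstein of dimension $n-1\ge1$. By Lemma~\ref{lem:series}, $N=H^n(\Xf,\wt D)$ is its graded dual, up to a shift. So $N$ is Artinian of infinite length with one-dimensional socle. In particular, any two nonzero submodules of $N$ intersect nontrivially. The image $F_0$ of $\iota^n$ has finite length, so $F_0\ne N$. It remains to prove that $F_0\ne0$.

Suppose that $F_0=0$. Then some $\rho_X$ with $X\ne0$ is injective, hence bijective. So $N\simeq H_\mf^{n+1}(D_X)$ is filtered by the modules $M_Y^{n+1}$ with $Y\supseteq X$. By Lemma~\ref{lem:piece}, any coordinate that does not vanish on $X$ acts surjectively on $N$, and therefore injectively on $R/J$. But each of $u,y_i,w_j$ is a zero divisor on $R/J$. This is a contradiction.

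(ii) Let $Q(\Bc)=xyz(x-z)$. Then $D(\Bc)$ has the basis $y\partial_y$, $x\partial_x+z\partial_z$, $z(x-z)\partial_z$, so $J(\Bc,x-y)=(x,y)$. Take $\Ac=\Bc[x-y,\ell-3]$. Its graph consists of an $\ell$-cycle and a triangle sharing an edge. This graph is $2$-connected, so $\Ac$ is irreducible.

By Lemma~\ref{lem:series}, the only nonzero $H^n(\Xf,\wt D)$ with $0<n<\ell-1$ is
\[
H^2(\Xf,\wt D)\simeq z^{-1}\KK[z^{-1}].
\]
Hence $\pd D=\ell-3$. The module $H^n(L_0,\Ds)$ lives in nonnegative degrees and embeds into $H^n(\Xf,\wt D)$, so it vanishes for $0<n<\ell-1$.
\end{proof}

\subsection{A family with constant lattice}

As in Ziegler's example of six points on a conic \cite{Zie}, we use a special position that the lattice does not record. Here it is the collinearity of three points.

Let $\KK$ be infinite, and consider the grid $\Gamma_t=\{0,1,a\}\times\{0,b,t\}$ in the chart $z=1$ of $\PP^2$. Let $T$ be the set of $t\in\KK$ for which the nine sums $\xi+\eta$, $(\xi,\eta)\in\Gamma_t$, are distinct. For $t=ab$ these sums are distinct polynomials in $a$ and $b$. So we can fix $a,b\in\KK$ such that $t_0:=ab$ lies in $T$. Then $T$ is cofinite.

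For $t\in T$ put $\Delta_t=\{(0,0),(1,b),(a,t)\}$. In $R=\KK[x,y,z]$ put $\lambda=x+y$ and
\begin{gather*}
f=x(x-z)(x-az),\qquad g=y(y-bz)(y-tz),\\
h=\prod_{(\xi,\eta)\in\Gamma_t\setminus\Delta_t}\bigl(\lambda-(\xi+\eta)z\bigr).
\end{gather*}
Let $\Bc_t$ be defined by $zfgh$. Let $\Cc_t$ be obtained from it by deleting the form $\beta=y-tz$.

The lines of $\Bc_t\cup\{\lambda\}$ are the line at infinity and three families of parallel lines. Their affine triple points are exactly $(0,0)$ and the six points of $\Gamma_t\setminus\Delta_t$. So the labelled matroid of $\Bc_t\cup\{\lambda\}$ is independent of $t\in T$.

\begin{lemma}\label{lem:J}
We have $J(\Cc_t,\lambda)=(\lambda,xz^6)$ for all $t\in T$, and
\[
J(\Bc_t,\lambda)=
\begin{cases}
(\lambda,xz^6),&t=t_0,\\
(\lambda,x^2z^6,xz^7),&t\ne t_0.
\end{cases}
\]
\end{lemma}

\begin{proof}
The module $D(\Bc_t)$ is generated by the Euler derivation and its elements with $\theta(z)=0$. A derivation with $\theta(z)=0$ lies in $D(\Bc_t)$ if and only if $\theta(x)\in(f)$, $\theta(y)\in(g)$ and $\theta(\lambda)\in(h)$. Now $(f,g)$ is the homogeneous ideal of $\Gamma_t$, and $\Delta_t$ is the set of grid points where $h$ does not vanish. Therefore
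\[
J(\Bc_t,\lambda)=(\lambda)+\bigl((f,g)\cap(h)\bigr)=(\lambda)+h\,I(\Delta_t).
\]

We compute in $R/(\lambda)=\KK[x,z]$. There $h$ is a nonzero scalar multiple of $z^6$. The image of $I(\Delta_t)$ lies in $(x)$, because $(0,0)\in\Delta_t$. The ideal $I(\Delta_t)$ contains $(y-bx)(x-az)$ and $(y-bx)(y-tz)$. Their images span $\KK x^2+\KK xz$, because $1+b\ne0$ and $a+t\ne0$. Finally, $I(\Delta_t)$ contains a nonzero linear form exactly when $t=ab$. In that case it contains $y-bx$, whose image is $-(1+b)x$. This proves the formula for $\Bc_t$.

For $\Cc_t$ the same argument applies, with $g/\beta$ in place of $g$ and $\{(0,0),(1,b)\}$ in place of $\Delta_t$. The ideal of these two points always contains $y-bx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
(i) The arrangements $\Bc_t[\lambda,p]$ have rank $p+3$ and constant lattice $L$, so they define a morphism $T\to\Mc(L)$. By Lemmas~\ref{lem:series} and~\ref{lem:J}, $H^2_\mf(D)$ vanishes if and only if $t=t_0$. By \eqref{eq:pdreg}, the preimage of $\{\pd D\le p\}$ is therefore $\{t_0\}$, which is not open in $T$. For $\ell>p+3$, take the product with a Boolean arrangement; this does not change $\pd D$.

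(ii) Let $\Bc_t^+=\Cc_t[\beta,1]$, with new variable $v$, and let $\Ac_t=\Bc_t^+[\lambda,1]$, with new variable $w$. Thus
\[
Q(\Ac_t)=Q(\Cc_t)\,v\,(\beta-v)\,w\,(\lambda-w),
\]
and the lattice of $\Ac_t$ is independent of $t\in T$. Every $\theta\in D(\Bc_t)$ extends to
\[
\theta^+=\theta+\frac{\theta(\beta)}{\beta}\,v\,\partial_v\in D(\Bc_t^+).
\]

\emph{The case $t\ne t_0$.} Put $J^+=J(\Bc_t^+,\lambda)$. The extensions $\theta^+$ show that $J(\Bc_t,\lambda)\subseteq J^+$. For $\theta\in D(\Cc_t)$ we have $v(\theta+\theta(\beta)\partial_v)\in D(\Bc_t^+)$, so also $vJ(\Cc_t,\lambda)\subseteq J^+$. By Lemma~\ref{lem:J}, it follows that $(x,y,z,v)\,xz^6\subseteq J^+$.

On the other hand, restriction to $v=0$ maps $D(\Bc_t^+)$ into $D(\Bc_t)$, and hence $J^+$ into $J(\Bc_t,\lambda)$. So $xz^6\notin J^+$. Thus $H^0_\mf(R[v]/J^+)\ne0$, and $H^1(L_0,\Ds)\ne0$ by Lemma~\ref{lem:series}.

\emph{The case $t=t_0$.} Let $X$ be the $v$-axis and $Y$ the $w$-axis. Both are flats, and every hyperplane contains one of them. So $D=D_X\cap D_Y$.

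The module $D_{X\vee Y}$ is generated by $\partial_v\in D_X$, $\partial_w\in D_Y$ and $D(\Cc_t)$. Given $\theta\in D(\Cc_t)$, Lemma~\ref{lem:J} provides $\theta_1\in D(\Bc_t)$ with $\theta_1(\lambda)=\theta(\lambda)$. Then $\theta-\theta_1\in D_X$, $\theta_1^+\in D_Y$ and $\theta_1-\theta_1^+\in S\partial_v\subseteq D_X$. Hence $D_X+D_Y=D_{X\vee Y}$, and
\[
0\to D\to D_X\oplus D_Y\to D_{X\vee Y}\to0
\]
is exact. By Theorem~\ref{thm:flasque}(i), the map $H^n_\mf(D_X)\to H^n_\mf(D_{X\vee Y})$ is surjective. So $(\rho_X,\rho_Y)$ is injective on $H_\mf^{n+1}(D)$. Theorem~\ref{thm:main}(i) now gives $H^n(L_0,\Ds)=0$ for $1\le n\le4$, and there are no cochains in higher degrees.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The following form of the openness statement suggested in \cite{Mue} does hold.

\begin{proposition}\label{prop:open}
Let $\KK$ be algebraically closed. Let $\mathcal T\subseteq\Mc(L)$ be a reduced locally closed subvariety on which the Hilbert function of $D_X$ is constant for each $X\in L_0$. Then $\{\pd D\le p\}$ is open in $\mathcal T$ for every $p$.
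\end{proposition}

\begin{proof}
By \eqref{eq:D}, for $Y\in L_0$ the spaces $(D_Y)_e$ are the kernels of a bundle map of constant rank on $\mathcal T$. So $C(U_X^\circ,\Ds)_e$ is a complex of vector bundles for every $X\in L$. Hence the locus where $H^n(U_X^\circ,\Ds)_e\ne0$ is closed.

For $n\ge1$ and $\codim X\ge2$ we have $H^n(U_X^\circ,\Ds)\simeq\Lambda^n_X\otimes_{R_X}S$. Derksen and Sidman \cite{DS} proved that $\reg D\le|\Ac|$. By Corollary~\ref{cor:pd}, $\Lambda^n_X$ is therefore concentrated in degrees $0\le e\le|\Ac|$. So $\{\Lambda^n_X\ne0\}$ is a finite union of closed sets, and the formula for $\pd D$ finishes the proof.
\end{proof}

By Terao's factorization theorem \cite[Thm.~4.137]{OT}, the hypothesis holds for every subvariety consisting of locally free arrangements.

\bigskip

Local duality turns Theorem~\ref{thm:main}(i) into a statement about finitely generated modules. For $j=\ell-1-n$, the maps $\Ext^j_S(D_X,S)\to\Ext^j_S(D,S)$ are injective. Up to a shift, the graded dual of $H^n(L_0,\Ds)$ is
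\[
\Ext^j_S(D,S)\Big/\sum_{X\in L_0}\Ext^j_S(D_X,S).
\]
In particular, $H^{\ell-1}(L_0,\Ds)$ is dual to the module of logarithmic $1$-forms modulo the sum of those of the proper localizations.

\bigskip

Theorem~\ref{thm:flasque} applies beyond $D(\Ac)$. The logarithmic $q$-vector fields of a multiarrangement $(\Ac,\mathbf m)$ form the kernel of the contraction map
\[
S\otimes{\textstyle\bigwedge^q}V\longrightarrow\bigoplus_{H\in\Ac}S/(\alpha_H^{\mathbf m(H)})\otimes{\textstyle\bigwedge^{q-1}}V .
\]
The vector fields tangent to a finite set of subspaces $W$ form the kernel of $S\otimes V\to\bigoplus_W\KK[W]\otimes V/W$. Both are covered by Lemma~\ref{lem:kernel}. So flasqueness and the Hochster formula of Theorem~\ref{thm:flasque}(ii) hold for these modules too.

\bigskip

Finally, \cite[Conj.~6.1]{Mue} was intended as a reformulation of Terao's conjecture. By Theorem~\ref{thm:sharp}(ii), its vanishing condition is strictly weaker than freeness. Theorem~\ref{thm:moduli}(ii) therefore does not decide Terao's conjecture.

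\end{document}
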